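\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{prob}{Problem}
\newtheorem{oprob}{Open Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\bar\sigma}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\br}{\mathsf{br}}
\newcommand{\nego}{\mathsf{nego}}
\newcommand{\out}[1]{\langle #1\rangle}
\newcommand{\res}{{\upharpoonright}}

\title{Two Players Suffice:\\ The Complexity of Subgame-Perfect Equilibria in Mean-Payoff Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The constrained existence problem of subgame-perfect equilibria (SPEs) in mean-payoff games is $\NP$-complete. The known reductions use an unbounded number of players, and Léonard Brice asked whether the problem is fixed-parameter tractable in that number. We show that it is not, unless $\PT=\NP$: it is $\NP$-complete with two players, with all rewards in $\{0,1\}$, and with no constraint on the payoffs.

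In such games, we settle the existence problem of $\eps$-SPEs for every fixed rational $\eps$ and every fixed number $k\ge2$ of players. It is $\NP$-complete if $\eps<1/2$, and the answer is always positive otherwise. With three players, the constrained problem stays $\NP$-complete for all $\eps<1$. Finally, for a fixed number of players, the least $\eps$ for which an $\eps$-SPE exists admits a fully polynomial additive approximation scheme.
\end{abstract}

\section{Introduction}

Imagine two programs that share a resource forever, each of them interested in its average throughput. A protocol keeps them in line with threats, and a threat is worth something only if its author would really carry it out. How hard one program can punish the other thus depends on what it can demand for itself, which depends in turn on how hard it can be punished. Subgame-perfect equilibria (SPEs) are the protocols in which this circle closes. We show that closing it is intractable, even between two agents.

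\subsection{Related works}

\paragraph{SPEs in mean-payoff games.}
Brice, Raskin and van den Bogaard characterized SPEs by the fixed points of the \emph{negotiation function}~\cite{LMCS}, and proved that their constrained existence problem is $\NP$-complete in mean-payoff games~\cite{ICALP}. This is the central result of Brice's thesis~\cite[Chapter~6]{thesis}, and he recently proved its analogue for weak SPEs~\cite{weak}. The lower bound of the thesis creates one player per propositional variable. In parity games, the problem is fixed-parameter tractable in the numbers of players and colors~\cite[Chapter~5]{thesis}, and Open Problem~2 of the thesis asks whether fixing the number of players helps in mean-payoff games as well. We know of no earlier $\NP$-hardness result for a bounded number of players. Polynomial algorithms have recently been announced for the two-player \emph{zero-sum} case (see~\cite{Comin}); we do not use them.

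\paragraph{Monotone fixed points.}
Least fixed points of monotone functions given by Boolean circuits are $\NP$-hard to compute~\cite{EPRY}, and several classes of linear \emph{equations} with minima and maxima are $\NP$-complete~\cite{CLSS}. We need monotone \emph{inequalities} of a restricted form. Up to a change of sign, they are max-closed semilinear constraints, a class for which Bodirsky and Mamino noted that membership in $\NP\cap\mathsf{coNP}$ was unknown~\cite{BM}. Lemma~\ref{lm:system} shows that they are $\NP$-hard.

\paragraph{Borrowed ideas.}
Using a combination of two cycles to convert one player's requirement into another's comes from the example in~\cite{LMCS,thesis} where the iterates of the negotiation function never stabilize. Our way of avoiding negation is reminiscent of Berkowitz's pseudo-complements~\cite{Berk}, and Wojtczak~\cite{Woj} used distinct prime denominators to obtain strong $\NP$-hardness. Lemma~\ref{lm:build} follows Abreu's penal codes~\cite{Abreu}. The entrance of our main construction adapts Solan and Vieille's game without SPE~\cite{SV}. Section~\ref{sec:approx} uses a variant of the negotiation games of~\cite{thesis}.

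\subsection{Structure and contributions}

For games with rewards in $\{0,1\}$, and for fixed $k$ and $\eps$, we obtain the following.

\begin{center}
\begin{tabular}{l|c|c|c}
 & $0\le\eps<1/2$ & $1/2\le\eps<1$ & $\eps\ge1$\\\hline
existence, $k\ge2$ & $\NP$-complete & always true & always true\\
constrained existence, $k\ge3$ & $\NP$-complete & $\NP$-complete & in $\PT$\\
constrained existence, $k=2$ & $\NP$-complete & open & in $\PT$
\end{tabular}
\end{center}

Section~\ref{sec:back} gives the background. Section~\ref{sec:sys} encodes satisfiability into monotone inequalities, and Section~\ref{sec:seg} provides tools to turn those into games. Section~\ref{sec:three} treats three players. Section~\ref{sec:two} proves our main result, Theorem~\ref{thm:main}, about two players. Section~\ref{sec:approx} gives the approximation scheme.

\section{Background}\label{sec:back}

We follow the conventions of~\cite{thesis}. A \emph{mean-payoff game} consists of a finite set $\Pi$ of players, a finite graph $(V,E)$ without dead ends, a partition $(V_i)_{i\in\Pi}$ of $V$, an initial vertex, and reward functions $r_i:E\to\mathbb Q$. Plays are infinite paths, histories are finite paths, and player $i$'s payoff is
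\[\mu_i(\pi)=\liminf_n \frac1n\sum_{s<n}r_i(\pi_s\pi_{s+1}).\]
It does not depend on any finite prefix. A \emph{$0/1$-game} has all its rewards in $\{0,1\}$.

Strategies are deterministic and may use unbounded memory. Given a strategy profile $\bs$ and a history $h$, the \emph{outcome after $h$}, written $\out{\bs_{\res h}}$, is the play that $\bs$ generates from the last vertex of $h$ once $h$ has been played. We write
\[\br_i(h)=\sup_{\tau_i}\mu_i\out{\bs_{-i\res h},\tau_i}\]
for what player $i$ can then obtain by deviating.

\begin{defi}[$\eps$-SPE]
The profile $\bs$ is an \emph{$\eps$-SPE} if $\br_i(h)\le\mu_i\out{\bs_{\res h}}+\eps$ for each player $i$ and every history $h$ from the initial vertex. An \emph{SPE} is a $0$-SPE.
\end{defi}

\begin{prob}[Constrained existence, existence]
Given a game and thresholds $\bar x,\bar y\in(\mathbb Q\cup\{\pm\infty\})^\Pi$, is there an $\eps$-SPE $\bs$ with $\bar x\le\mu\out{\bs}\le\bar y$? The \emph{existence problem} is the case $\bar x=-\infty$, $\bar y=+\infty$.
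\end{prob}

We use three known results here, and a fourth in Section~\ref{sec:approx}.

\begin{fact}[\cite{ICALP,thesis}]\label{f:np}
The constrained existence problem of $\eps$-SPEs in mean-payoff games is in $\NP$.
\end{fact}

\begin{fact}[\cite{GU}]\label{f:borel}
Every game played on a graph in which each player has a Boolean Borel objective has an SPE.
\end{fact}

\begin{fact}[\cite{UW}]\label{f:path}
Given a graph with reward functions, a vertex and thresholds $\bar x,\bar y$, one can decide in polynomial time whether some infinite path $\pi$ from that vertex satisfies $\bar x\le\mu(\pi)\le\bar y$.
\end{fact}

In a $0/1$-game, every profile is a $1$-SPE, so Fact~\ref{f:path} gives the last column of our table.

\section{A monotone encoding of satisfiability}\label{sec:sys}

Raising one player's demands can only make the punishment of another one milder. Threats will therefore only let us express monotone inequalities.

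\begin{defi}[System]
A \emph{system} consists of an integer $R\ge1$, a finite set $Y$ of variables, and, for each $y\in Y$, a nonempty finite set of \emph{terms}. A term is a pair $e=(f,I)$, where $\emptyset\ne I\subseteq Y$ and $f(u)=au+c$, with $a\in\{0,1,2\}$ and $c\in\mathbb Q\cap[-R,R]$. We set $f(+\infty)=+\infty$, and we regard terms of different variables as distinct. The integer $R$ and all numerators and denominators are written in unary.

A \emph{solution} is a mapping $z:Y\to\mathbb R\cup\{+\infty\}$ such that, for every $y$:
\[z(y)\ \ge\ \min_{(f,I)\text{ term of }y} f\Big(\max_{y'\in I}z(y')\Big).\]
It is \emph{bounded} if all its values lie in $[-R,R]$.
\end{defi}

\begin{lem}\label{lm:system}
From a $3$-CNF formula $\varphi$, one can construct in polynomial time a system with a distinguished variable $x$ such that:
\begin{enumerate}
\item if $\varphi$ is satisfiable, then there is a bounded solution;
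\item if there is a solution with $z(x)\neq+\infty$, then $\varphi$ is satisfiable.
\end{enumerate}
\end{lem}

The idea is to store a valuation in the real number $x$, and to read it by folding the real line repeatedly. Folding a quantity $u$ is not a monotone operation, but it becomes one on the pair $(x+u,x-u)$.

\begin{proof}
\textbf{Construction.}
Let $\xi_1,\dots,\xi_n$ be the variables of $\varphi$, and let $Q$ be the product of the first $n$ primes $p_1,\dots,p_n$. Define $d_s=2^{n-s}/Q$ for $1\le s\le n$. Then $d_s=d_{s+1}+\dots+d_n+1/Q$, and $d_1+\dots+d_n<1$. Ignoring for now the unary encoding, consider the inequalities:
\begin{align*}
y_0^+&\ge 2x, & y_0^-&\ge 0\cdot x,\\
y_s^+&\ge\max\{y_{s-1}^+,y_{s-1}^-\}-d_s, & y_s^-&\ge\min\{y_{s-1}^+,y_{s-1}^-\}+d_s\quad(1\le s<n),\\
y_C&\ge\min_{\ell\in C}\,[\ell]+1/Q\quad(C\text{ a clause}), & x&\ge\max_C y_C,
\end{align*}
where $[\xi_s]=y^-_{s-1}$ and $[\neg\xi_s]=y^+_{s-1}$. Each of them has the required shape.

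\medskip\noindent\textbf{If there is a solution where $x$ is finite, then $\varphi$ is satisfiable.}
Define $u_0=x$ and $u_s=|u_{s-1}|-d_s$. We have
\begin{equation}\label{eq:fold}
\max\{x\pm u_{s-1}\}-d_s=x+u_s,\qquad \min\{x\pm u_{s-1}\}+d_s=x-u_s.
\end{equation}
By induction, it follows that $y_s^+\ge x+u_s$ and $y_s^-\ge x-u_s$. Each clause contains a literal $\ell$ with $[\ell]+1/Q\le x$. If $\ell=\xi_s$, this gives $u_{s-1}>0$, and if $\ell=\neg\xi_s$, it gives $u_{s-1}<0$. Setting $\xi_s$ to true exactly when $u_{s-1}>0$ therefore satisfies $\varphi$.

\medskip\noindent\textbf{If $\varphi$ is satisfiable, then there is a solution in $[-2,2]$.}
Fix a satisfying valuation, and let $\nu_s=1$ if $\xi_s$ is true and $\nu_s=-1$ otherwise. Define $u_n=0$ and $u_{s-1}=\nu_s(d_s+u_s)$. By downward induction we have $|u_s|\le d_{s+1}+\dots+d_n$, hence $d_s+u_s\ge1/Q$. Thus $u_s=|u_{s-1}|-d_s$ and $\nu_su_{s-1}\ge1/Q$. Take $x=y_C=u_0$ and $y_s^\pm=x\pm u_s$. The first two lines of the system hold by~\eqref{eq:fold}. Every true literal satisfies $[\ell]+1/Q\le x$, so the third line holds too.

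\medskip\noindent\textbf{Small numbers.}
Every nonzero constant $c$ above is a multiple of $1/Q$ with $|c|\le1$. By the Chinese remainder theorem, we can compute integers $c_0,\dots,c_n$ with
\[c=c_0+\sum_{s=1}^n c_s/p_s,\qquad 0\le c_s<p_s\ \ (s\ge1),\qquad |c_0|\le n+1.\]
For each term $(u\mapsto u+c,I)$, introduce fresh variables with inequalities $t_0\ge\max I+c_0$ and $t_s\ge t_{s-1}+c_s/p_s$, and replace the term by $(\mathrm{id},\{t_n\})$. Solutions of the new system restrict to solutions of the old one. A solution in $[-2,2]$ extends to one in $[-R,R]$, where $R=2n+3$. Since $p_n=O(n\log n)$, the new system has polynomial size in unary.
\end{proof}

From now on, we fix $\varphi$ and its system. Note that every term satisfies $|f(u)|\le3R$ whenever $|u|\le R$.

\section{A tool: segment games}\label{sec:seg}

\subsection{Leaves}

\begin{defi}[Segment game]
Let $\Pi\supseteq\{1,2\}$. A \emph{segment game} is a finite graph made of \emph{inner vertices}, each having an owner and at least one successor, and of \emph{leaves}, which have no successor. Each leaf $t$ carries a segment $[\underline p^t,\overline p^t]\subseteq[0,1]^\Pi$ with rational endpoints $\underline p^t\le\overline p^t$.

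It stands for the following mean-payoff game. Edges leaving inner vertices have reward $0$ for all players. Each leaf $t$ becomes two vertices $t\in V_1$ and $t'\in V_2$. Both have a self-loop with reward vector $\underline p^t$, and the edges $tt'$ and $t't$ have reward vector $\overline p^t$.
\end{defi}

This game can be turned into a $0/1$-game. Let $D$ be a common denominator of the coordinates of $\underline p^t$ and $\overline p^t$. Replace each of the four edges of the leaf $t$ by a path of $D$ edges, on which a player whose reward was $r$ receives the reward $1$ exactly $Dr$ times. The four paths have the same length and offer no new choice, so payoffs and equilibria are unchanged. Each leaf may use its own $D$, and in our constructions these will be polynomially bounded.

\begin{lem}\label{lm:leaf}
Every play that enters a leaf has its payoff vector in the segment of that leaf. Every point of that segment is the payoff vector of an SPE from that leaf.
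\end{lem}

\begin{proof}
Since $\underline p^t\le\overline p^t$, the payoff vector is $\underline p^t+s(\overline p^t-\underline p^t)$, where $s$ is the limit inferior of the frequency of the edges $tt'$ and $t't$. Every $s\in[0,1]$ is achieved by some play. Let the players follow such a play, and take only self-loops once somebody has left it. Against an opponent who only takes self-loops, player $i$ can change vertex at most once, and gets $\underline p^t_i$, the least possible payoff. Hence no deviation is profitable in any subgame.
\end{proof}

\subsection{Analyzing an equilibrium}

Given an $\eps$-SPE $\bs$ of a mean-payoff game, we define the \emph{guarantee} of player $i$ at the vertex $v$ as
\[g_i(v)=\inf\{\br_i(h)\mid h\text{ ends in }v\},\qquad\text{with }\inf\emptyset=+\infty.\]

\begin{lem}\label{lm:guar}
\begin{enumerate}
\item[(a)] If $v\in V_i$ and $vw\in E$, then $g_i(v)\ge g_i(w)$. At a leaf, we have $g_i(t)\ge\underline p^t_i$.
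\item[(b)] Let $\pi$ be the outcome after a history $h$. For every player $i$ and every vertex $v$ of $\pi$, we have $\br_i(h)\ge g_i(v)$ and $\br_i(h)\ge\mu_i(\pi)\ge g_i(v)-\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Player $i$ may move to $w$, hence $\br_i(hv)\ge\br_i(hvw)$. The bound at leaves follows from Lemma~\ref{lm:leaf}.

(b) Let $h'$ extend $h$ along $\pi$ up to $v$. Player $i$ may comply until $h'$, hence $\br_i(h)\ge\br_i(h')\ge g_i(v)$, or forever, hence $\br_i(h)\ge\mu_i(\pi)$. The outcome after $h'$ is a suffix of $\pi$, hence $\mu_i(\pi)\ge\br_i(h')-\eps$.
\end{proof}

\subsection{Constructing an equilibrium}

A \emph{route} in a segment game is a finite path that ends in a leaf, together with a point $p$ of the segment of that leaf, called its payoff. Assume that numbers $\kappa_i(v)\ge0$, called \emph{ceilings}, are given for each player and each inner vertex. At leaves, set $\kappa_i(t)=\underline p_i^t$. A route is \emph{acceptable} if $p_i\ge\kappa_i(v)-\eps$ for each player $i$ and every inner vertex $v\in V_i$ on it.

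\begin{lem}\label{lm:build}
Assume the following.
\begin{enumerate}
\item[(C1)] For every inner vertex $v\in V_i$ and every edge $vw$, we have $\kappa_i(v)\ge\kappa_i(w)$.
\item[(C2)] For every inner vertex $v$ and every player $i$, there is an acceptable route $\rho_i(v)$ from $v$ whose payoff satisfies $p_i\le\kappa_i(v)$, and on which every inner vertex $w\in V_i$ satisfies $\kappa_i(w)\le\kappa_i(v)$.
\end{enumerate}
Then, for each such $v$ and $i$, there is an $\eps$-SPE from $v$ that has the payoff of $\rho_i(v)$ and satisfies $\br_i(v)\le\kappa_i(v)$.
\end{lem}

\begin{proof}
For a leaf $t$, let $\rho_j(t)$ be the one-vertex route with payoff $\underline p^t$. The players follow a current route, initially $\rho_i(v)$. In its leaf, they play an SPE with the payoff of that route (Lemma~\ref{lm:leaf}). Whenever a player $j$ leaves the current route at an inner vertex by moving to $w$, the current route becomes $\rho_j(w)$.

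Subgames inside leaves are in equilibrium. Consider any other subgame, where the current route has payoff $p$, and a deviation of a player $j$. If $j$ follows the route up to its leaf, they get at most $p_j$. Otherwise, they leave it at some inner vertex $u\in V_j$. Let $w_1,w_2,\dots$ be the vertices to which they move each time they leave the current route. By (C1) and (C2), we have $\kappa_j(u)\ge\kappa_j(w_1)\ge\kappa_j(w_2)\ge\cdots$. If this sequence stops at $w_s$, their payoff is at most $\kappa_j(w_s)$. If it is infinite, no leaf is reached and their payoff is $0$. In both cases they get at most $\kappa_j(u)\le p_j+\eps$, so the profile is an $\eps$-SPE.

For $j=i$ and the initial route, both $p_i$ and $\kappa_i(u)$ are at most $\kappa_i(v)$, which gives the last claim.
\end{proof}

\section{A warm-up: three players}\label{sec:three}

We represent the value of each variable by the guarantee of some player at some vertex.

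\begin{thm}\label{thm:three}
Fix $k\ge3$ and a rational $\eps\in[0,1)$. The constrained existence problem of $\eps$-SPEs in $k$-player $0/1$-games is $\NP$-complete, even with a single finite threshold.
\end{thm}

\begin{proof}
Membership is Fact~\ref{f:np}. For hardness, we use the players $1,2,3$, counted modulo $3$. The other players control no vertex.

\medskip\noindent\textbf{Construction.}
Let $\theta=(1-\eps)/4$, $M=\eps+2\theta$ and $\eta=\theta/(3R)$. Let $\top$ be a leaf with payoff $(1,1,1)$. For each player $i$, we create the following vertices.
\begin{itemize}
\item For each variable $y$, a vertex $a_{y,i}\in V_{i+1}$. Its successors are $\top$ and the vertices $w_{e,i}$, for the terms $e$ of $y$.
\item For each term $e=(f,I)$, a vertex $w_{e,i}\in V_{i-1}$. Its successors are the vertices $a_{y',i-1}$, for $y'\in I$, and a leaf $T_{e,i}$ whose segment consists of the points
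\[p_{i-1}=M-\eps+\eta u,\qquad p_i=M+\eta f(u),\qquad p_{i+1}=1\qquad(-R\le u\le R).\]
\end{itemize}
The initial vertex is $w_{e_0,2}\in V_1$, built for an extra term $e_0=(\mathrm{id},\{x\})$. The constraint is $\mu_1\le M-\eps+\theta$. All denominators are polynomially bounded, so this gives a $0/1$-game of polynomial size.

\medskip\noindent\textbf{If such an $\eps$-SPE exists, then $\varphi$ is satisfiable.}
Define $z_i(y)=(g_i(a_{y,i})-M)/\eta$ if $g_i(a_{y,i})<1$, and $z_i(y)=+\infty$ otherwise. Let $z=\min_iz_i$.

Let $h$ end in $a_{y,i}$, with $\br_i(h)<1$. The outcome after $h$ avoids $\top$. It also avoids every $a_{y',i-1}$, since player $i$ controls that vertex and could move from it to $\top$. It therefore goes through some $w_{e,i}$ to $T_{e,i}$, where $e=(f,I)$ is a term of $y$, and its payoff corresponds to some parameter $u$. By Lemma~\ref{lm:guar}, for each $y'\in I$:
\[g_{i-1}(a_{y',i-1})\le g_{i-1}(w_{e,i})\le M+\eta u<1.\]
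Thus $z(y')\le u$, and $\br_i(h)\ge M+\eta f(u)\ge M+\eta f(\max_Iz)$. Taking the infimum over $h$, and then the minimum over $i$, shows that $z$ is a solution.

Finally, the constraint gives $g_1(a_{x,1})\le g_1(w_{e_0,2})\le M+\theta<1$. So $z(x)$ is finite, and Lemma~\ref{lm:system} applies.

\medskip\noindent\textbf{If $\varphi$ is satisfiable, then such an $\eps$-SPE exists.}
Let $z$ be a bounded solution, and write $u_e=\max_Iz$ for $e=(f,I)$. Set $\kappa_i(a_{y,i})=M+\eta z(y)$ and $\kappa_{i-1}(w_{e,i})=M+\eta u_e$, and set all other ceilings at inner vertices to $1$. Then (C1) holds.

From $w_{e,i}$, use the route to $T_{e,i}$ with parameter $u_e$. From $a_{y,i}$, choose a term $e$ of $y$ with $f(u_e)\le z(y)$, move to $w_{e,i}$, and continue in the same way. These routes give $1$ to player $i+1$ and $\kappa_{i-1}(w_{e,i})-\eps$ to player $i-1$, so they are acceptable. The second one gives at most $\kappa_i(a_{y,i})$ to player $i$ and contains no inner vertex of $V_i$. Hence (C2) holds, and Lemma~\ref{lm:build} yields an $\eps$-SPE with $\mu_1=M-\eps+\eta z(x)\le M-\eps+\theta$.
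\end{proof}

\section{Two players}\label{sec:two}

In the previous proof, player $i$ could not be punished with a leaf belonging to an earlier term, because the way to it crossed a vertex from which they could get $1$. With two players, such a vertex would also stop the opponent from accepting any low payoff. We instead pass each value through three payoff levels: low, middle and high. Two additional choices then exclude all the earlier leaves.

\subsection{The circuit}

Fix a rational $\eps\in[0,1/2)$. Let $\theta=(1-2\eps)/12$ and $\eta=\theta/(3R)$, and define:
\[L=\eps+2\theta,\qquad \alpha=\eps+4\theta,\qquad M=\eps+6\theta,\qquad \beta=1-3\theta,\qquad H=1-2\theta.\]
Since $\beta-\eps=\eps+9\theta$, we have:
\begin{equation}\label{eq:levels}
L+\theta<\alpha<M-\theta,\qquad M+\theta<\beta-\eps,\qquad \beta=H-\theta,\qquad H+\theta<1.
\end{equation}
For $|u|\le R$, both $|\eta u|$ and $|\eta f(u)|$ are at most $\theta$.

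Throughout this section, $(i,j)$ is $(1,2)$ or $(2,1)$. For each $i$, we create a vertex $a_{y,i}$ for each variable $y$, and vertices $b_{e,i},w^3_{e,i},w^2_{e,i},w^1_{e,i}$ for each term $e=(f,I)$. We omit subscripts when they are clear. Each of these vertices has one leaf among its successors, as described below, where $u$ ranges over $[-R,R]$.

\begin{center}
\begin{tabular}{c|c|c|c|l}
vertex & owner & leaf & points $(p_i,p_j)$ of the leaf & other successors\\\hline
$a_{y,i}$ & $j$ & $J_i$ & $(1,\ \alpha)$ & $b_{e,i}$, for each term $e$ of $y$\\
$b_{e,i}$ & $i$ & $K_i$ & $(\beta,\ 0)$ & $w^3_{e,i}$\\
$w^3_{e,i}$ & $j$ & $T^3_{e,i}$ & $(H+\eta f(u),\ M-\eps+\eta u)$ & $w^2_{e,i}$\\
$w^2_{e,i}$ & $i$ & $T^2_{e,i}$ & $(L-\eps+\eta u,\ M+\eta u)$ & $w^1_{e,i}$\\
$w^1_{e,i}$ & $j$ & $T^1_{e,i}$ & $(L+\eta u,\ H-\eps+\eta u)$ & $a_{y',j}$, for each $y'\in I$
\end{tabular}
\end{center}

For the extra term $e_0=(\mathrm{id},\{x\})$, we add only the vertex $w^*=w^1_{e_0,2}\in V_1$ and its leaf. We call this segment game the \emph{circuit} (Figure~\ref{fig}). Its denominators are polynomially bounded.

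\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,x=2cm,y=1.3cm,
 I/.style={draw,circle,minimum size=10mm,inner sep=0pt},
 J/.style={draw,rectangle,minimum size=9mm,inner sep=1pt}]
\node[J] (a) at (0,0) {$a_{y,i}$}; \node[I] (b) at (1,0) {$b$};
\node[J] (c) at (2,0) {$w^3$}; \node[I] (d) at (3,0) {$w^2$};
\node[J] (e) at (4,0) {$w^1$}; \node[I] (f) at (5,0) {$a_{y',j}$};
\node (A) at (0,-1) {$J_i$}; \node (B) at (1,-1) {$K_i$};
\node (C) at (2,-1) {$T^3$}; \node (D) at (3,-1) {$T^2$};
\node (E) at (4,-1) {$T^1$}; \node (F) at (5,-1) {$J_j$};
\foreach \s/\t in {a/b,b/c,c/d,d/e,e/f,a/A,b/B,c/C,d/D,e/E,f/F} \draw[->] (\s)--(\t);
\end{tikzpicture}
\caption{The gadget of one term. Round vertices belong to player $i$, square ones to player $j$.}
\label{fig}
\end{figure}

By~\eqref{eq:levels}, every point of every leaf has a coordinate that is at most $M+\theta$. A play that stays among inner vertices has payoff $(0,0)$. Hence:
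\begin{equation}\label{eq:notboth}
\text{no play that enters the circuit gives both players at least }\beta-\eps.
\end{equation}

\begin{lem}\label{lm:sound}
Assume that $\varphi$ is unsatisfiable. In every $\eps$-SPE of a game that contains the circuit, with no edge leaving it, we have $g_1(w^*)\ge1$ and $g_2(w^*)\ge\alpha$.
\end{lem}

\begin{proof}
We use Lemma~\ref{lm:guar} throughout. The leaves $J_i$ and $K_i$ give
\begin{equation}\label{eq:base}
g_j(a_{y,i})\ge\alpha\qquad\text{and}\qquad g_i(b_{e,i})\ge\beta.
\end{equation}

\noindent\textbf{The outcome from $a_{y,i}$ ends in $J_i$, or in $T^3_{e,i}$ for a term $e$ of $y$.}
Suppose that the outcome after a history ending in $a_{y,i}$ moves to $b_{e,i}$. By~\eqref{eq:base}, its payoff satisfies $p_j\ge\alpha-\eps>0$ and $p_i\ge\beta-\eps$. The first inequality excludes $K_i$.

The outcome cannot visit any vertex $b_{e',j}$, since we would then have $p_j\ge\beta-\eps$ too, contradicting~\eqref{eq:notboth}. So, if it moves on to $w^2_{e,i}$, it ends in $T^2_{e,i}$, in $T^1_{e,i}$ or in $J_j$. In all three cases we have $p_i\le\alpha<\beta-\eps$, which is impossible. The outcome thus follows the path $a_{y,i}\,b\,w^3\,T^3$.

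Both $J_i$ and $T^3$ give player $i$ at least $H-\theta=\beta$. Hence $g_i(a_{y,i})\ge\beta$ for all $y$ and $i$, and therefore:
\begin{equation}\label{eq:w1}
g_j(w^1_{e,i})\ge\beta.
\end{equation}

\noindent\textbf{Guarantees propagate along the gadget.}
For each term $e=(f,I)$ and each $y'\in I$, we claim:
\begin{align}
g_i(w^1_{e,i})&\ge\min\{\alpha,\ L+g_j(a_{y',j})-H\},\label{eq:p1}\\
g_j(w^2_{e,i})&\ge\min\{\beta,\ M+g_i(w^1_{e,i})-L\}.\label{eq:p2}
\end{align}
Let $h$ end in $w^1$. If the outcome after $h$ moves to a vertex $a_{y'',j}$, then $\br_i(h)\ge\alpha$ by~\eqref{eq:base}. Otherwise it ends in $T^1$, with some parameter $u$. Then $H+\eta u\ge g_j(w^1)\ge g_j(a_{y',j})$, and $\br_i(h)\ge L+\eta u$. This proves~\eqref{eq:p1}, including for $w^*$.

Let $h$ end in $w^2$. If the outcome after $h$ moves to $w^1$, then $\br_j(h)\ge\beta$ by~\eqref{eq:w1}. Otherwise it ends in $T^2$, with some parameter $u$. Then $L+\eta u\ge g_i(w^2)\ge g_i(w^1)$, and $\br_j(h)\ge M+\eta u$. This proves~\eqref{eq:p2}.

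\medskip\noindent\textbf{Guarantees define a solution.}
Let $z_i(y)=(g_i(a_{y,i})-H)/\eta$ if $g_i(a_{y,i})<1$, and $z_i(y)=+\infty$ otherwise. Let $z=\min\{z_1,z_2\}$.

Let $h$ end in $a_{y,i}$, with $\br_i(h)<1$. By the first step, the outcome after $h$ goes through $w^3_{e,i}$ to $T^3_{e,i}$, for some term $e=(f,I)$ of $y$, with some parameter $u$. We obtain successively:
\begin{align*}
g_j(w^2)&\le g_j(w^3)\le M+\eta u<\beta,\\
g_i(w^1)&\le L+\eta u<\alpha&&\text{by \eqref{eq:p2},}\\
g_j(a_{y',j})&\le H+\eta u<1&&\text{for each $y'\in I$, by \eqref{eq:p1}.}
\end{align*}
Thus $\max_Iz\le u$, and $\br_i(h)\ge H+\eta f(u)\ge H+\eta f(\max_Iz)$. Taking the infimum over $h$, and then the minimum over $i$, shows that $z$ is a solution.

\medskip\noindent\textbf{Conclusion.}
Since $\varphi$ is unsatisfiable, Lemma~\ref{lm:system} gives $z(x)=+\infty$. Hence $g_1(w^*)\ge g_1(a_{x,1})\ge1$. By~\eqref{eq:p1}, we then have $g_2(w^*)\ge\min\{\alpha,L+1-H\}=\alpha$.
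\end{proof}

\begin{lem}\label{lm:complete}
If $\varphi$ is satisfiable, then the circuit has an $\eps$-SPE from $w^*$ with $\br_2(w^*)\le L+\theta$.
\end{lem}

\begin{proof}
Let $z$ be a bounded solution. In the gadget of a term $e=(f,I)$, write $u=\max_Iz$. For each variable $y$, choose a term $e$ with $f(u)\le z(y)$. We apply Lemma~\ref{lm:build} with the following data, where all the leaves $T^s$ are used with the parameter $u$.

\begin{center}
\begin{tabular}{c|c|c|c|c}
vertex & $\kappa_i$ & $\kappa_j$ & route $\rho_i$ & route $\rho_j$\\\hline
$a_{y,i}$ & $H+\eta z(y)$ & $\alpha$ & $a\,b\,w^3\,T^3$ (chosen term) & $a\,J_i$\\
$b$ & $\beta$ & $0$ & $b\,K_i$ & same\\
$w^3$ & $L+\eta u$ & $M+\eta u$ & $w^3\,w^2\,T^2$ & same\\
$w^2$ & $L+\eta u$ & $M+\eta u$ & $w^2\,T^2$ & same\\
$w^1$ & $L+\eta u$ & $H+\eta u$ & $w^1\,T^1$ & same
\end{tabular}
\end{center}

\noindent\textbf{Condition (C1).}
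For an edge to a leaf, it holds because $u\ge-R$. For the other edges, from the first row to the last, it reads $\alpha\ge0$, then $\beta\ge L+\eta u$, then two equalities, and finally $H+\eta u\ge H+\eta z(y')$ for $y'\in I$.

\medskip\noindent\textbf{Condition (C2).}
The routes $a\,J_i$ and $b\,K_i$ give the owner of their first vertex exactly their ceiling, and the second one gives $0=\kappa_j(b)$ to player $j$.

The routes to $T^2$ have payoff $(L-\eps+\eta u,\ M+\eta u)$, and the route to $T^1$ has payoff $(L+\eta u,\ H-\eps+\eta u)$. Along the inner vertices of these routes, each player's ceiling is constant, and their payoff is either that ceiling or that ceiling minus $\eps$. So they satisfy (C2) for both players.

The route $a\,b\,w^3\,T^3$ has payoff $p_i=H+\eta f(u)\ge\beta=\kappa_i(b)$ and $p_j=\kappa_j(w^3)-\eps\ge\alpha-\eps$, so it is acceptable. Moreover, we have $\kappa_i(b)\le p_i\le H+\eta z(y)=\kappa_i(a_{y,i})$.

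Lemma~\ref{lm:build} thus gives an $\eps$-SPE with $\br_2(w^*)\le\kappa_2(w^*)=L+\eta z(x)\le L+\theta$.
\end{proof}

\subsection{The main result}

\begin{thm}\label{thm:main}
Fix $k\ge2$ and a rational $\eps\ge0$.
\begin{enumerate}
\item If $\eps<1/2$, deciding whether a $k$-player $0/1$-game has an $\eps$-SPE is $\NP$-complete.
\item If $\eps\ge1/2$, every $0/1$-game has an $\eps$-SPE.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{The case $\eps\ge1/2$.}
Say that player $i$ wins a play if $\mu_i\ge1/2$. These objectives are Borel, so Fact~\ref{f:borel} gives an SPE $\bs$ for them. In each subgame, a player who wins can gain at most $1/2$ by deviating. A player who loses stays below $1/2$ in every deviation, and so gains less than $1/2$. Hence $\bs$ is a $1/2$-SPE of the mean-payoff game.

\medskip\noindent\textbf{The case $\eps<1/2$: construction.}
Membership is Fact~\ref{f:np}. For hardness we may assume $k=2$, by adding players who control no vertex. We add to the circuit an initial vertex $v_1\in V_1$, a vertex $v_2\in V_2$, and a leaf $O$ with payoff $(p_1,p_2)=(\eps+\theta,3\theta)$. The edges $v_1v_2$ and $v_2v_1$ have reward $0$ for player~1 and $1$ for player~2. The edges $v_1O$ and $v_2w^*$ have reward $0$ for both. After subdividing the leaves, this is a $0/1$-game of polynomial size.

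\medskip\noindent\textbf{If $\varphi$ is satisfiable, then there is an $\eps$-SPE.}
Player~1 always moves from $v_1$ to $O$, and player~2 always moves from $v_2$ to $v_1$. In $O$ they play any SPE, and upon entering the circuit they play the $\eps$-SPE of Lemma~\ref{lm:complete}. From $v_1$ or $v_2$, the payoff is $(\eps+\theta,3\theta)$. By deviating, player~1 can only get $0$ or $\eps+\theta$. Player~2 can get at most $L+\theta=3\theta+\eps$.

\medskip\noindent\textbf{If $\varphi$ is unsatisfiable, then there is no $\eps$-SPE.}
Suppose that there is one. By Lemma~\ref{lm:sound}, we have $g_2(v_2)\ge g_2(w^*)\ge\alpha$. Every outcome from $v_2$ thus gives player~2 at least $4\theta$, and does not end in $O$. Since $g_1(v_1)\ge\eps+\theta$, no outcome cycles between $v_1$ and $v_2$ forever. So every outcome from $v_2$ visits $w^*$.

By Lemma~\ref{lm:guar}, we deduce $g_1(v_1)\ge g_1(v_2)\ge g_1(w^*)\ge1$. Every outcome from $v_1$ or $v_2$ thus gives player~1 at least $1-\eps>\eps+\theta$. Consequently, there is no history after which player~1 moves to $O$.

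But then player~2 can get $1$ by always returning to $v_1$. The outcome after $v_1v_2$ therefore gives both players at least $1-\eps$. Since it enters the circuit, this contradicts~\eqref{eq:notboth}.
\end{proof}

\subsection{Consequences}

\begin{cor}
For every fixed rational $\eps\ge0$, the existence and constrained existence problems of $\eps$-SPEs are $\NP$-complete in two-player mean-payoff games, even with rewards in $\{0,W\}$, where $W=\lfloor2\eps\rfloor+1$. They are therefore not fixed-parameter tractable in the number of players, unless $\PT=\NP$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to $\eps/W<1/2$, and multiply all rewards by $W$.
\end{proof}

This answers Open Problem~2 of~\cite{thesis}. The number of players is optimal. With one player, an optimal play can be followed in every subgame, so the outcomes of $\eps$-SPEs are the plays whose payoff is within $\eps$ of the best reachable cycle mean, and Fact~\ref{f:path} applies.

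A \emph{weak SPE} is defined like an SPE, except that a deviation may change a strategy on finitely many histories only. Weak SPEs always exist in mean-payoff games, and their constrained existence problem is $\NP$-complete~\cite{weak}. We can strengthen that result in the same way.

\begin{cor}
The constrained existence problem of weak SPEs is $\NP$-complete in two-player $0/1$-games, even with a single finite threshold.
\end{cor}

\begin{proof}
Take the circuit for $\eps=0$, with initial vertex $w^*$ and constraint $\mu_2\le L+\theta$. If $\varphi$ is satisfiable, Lemma~\ref{lm:complete} gives an SPE, hence a weak SPE, that meets the constraint.

Conversely, given a weak SPE $\bs$, redefine $\br_i(h)$ as $\mu_i\out{\bs_{\res h}}$. Lemma~\ref{lm:guar} still holds: item~(a) uses a deviation on a single history, and item~(b) follows from prefix-independence. The proof of Lemma~\ref{lm:sound} uses the equilibrium only through that lemma. If $\varphi$ is unsatisfiable, we thus have $\mu_2\out{\bs}\ge\alpha>L+\theta$.
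\end{proof}

\section{An approximation scheme}\label{sec:approx}

Our reductions use small rewards, but they store information in exponentially small differences between payoffs. We now show that this cannot be avoided, unless $\PT=\NP$. In this section the number $k$ of players is fixed, and rewards lie in $\{0,\dots,W\}$.

\subsection{Reminders about negotiation}

A \emph{requirement} is a mapping $\lambda:V\to\mathbb R\cup\{\pm\infty\}$. A play $\pi$ is \emph{$\lambda$-consistent} if $\mu_j(\pi)\ge\lambda(v)$ for each player $j$ and every $v\in V_j$ on $\pi$. A profile $\bs_{-i}$ is \emph{$\lambda$-rational} if, for some strategy $\sigma_i$, the outcome of $\bs$ after every history compatible with $\bs_{-i}$ is $\lambda$-consistent. For $v\in V_i$, the quantity $\nego(\lambda)(v)$ is the infimum of $\sup_{\tau_i}\mu_i\out{\bs_{-i},\tau_i}$ over the $\lambda$-rational profiles from $v$. The function $\nego$ is monotone, it satisfies $\nego(\lambda)\ge\lambda$, and its values lie in $[0,W]\cup\{+\infty\}$.

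\begin{fact}[{\cite{LMCS}, \cite[Chapters~4 and~6]{thesis}}]\label{f:nego}
In a mean-payoff game, a play is the outcome of an $\eps$-SPE if and only if it is $\lambda$-consistent for some requirement $\lambda$ with $\nego(\lambda)\le\lambda+\eps$.
\end{fact}

Let $\lambda$ take its values in $\mathbb Q\cup\{+\infty\}$. A \emph{promise} is a vector $\bar m$ in which each $m_j$ is $-\infty$ or a finite value of $\lambda$ on $V_j$. Let $V^{\bar m}=\bigcup_j\{v\in V_j\mid\lambda(v)\le m_j\}$. A play is $\lambda$-consistent if and only if, for some promise $\bar m$, it stays in $V^{\bar m}$ and has payoff at least $\bar m$. There are at most $(|V|+1)^k$ promises. By Fact~\ref{f:path}, we can thus decide in polynomial time whether some $\lambda$-consistent play meets given thresholds.

\subsection{One step of negotiation}

\begin{lem}\label{lm:step}
Let $q\ge1$ be an integer, let $t\in[0,W+1]$ be a multiple of $1/q$, and let $i$ be a player. Let $Z^*$ be the set of vertices from which some $\lambda$-rational profile $\bs_{-i}$ keeps player $i$'s payoff at most $t$ against every strategy of theirs. Then $Z^*$ can be computed in time polynomial in the size of the game and of $\lambda$, in $W$, and in $q$.
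\end{lem}

\begin{proof}
\textbf{Algorithm.}
Given $Z\subseteq V$, let $Z^\circ$ be obtained from $Z$ by removing the vertices of $V_i$ that have a successor outside $Z$. A \emph{witness} for a pair $(v,\bar m)$ is a play from $v$ that stays in $Z^\circ\cap V^{\bar m}$, has payoff at least $\bar m$, and gives player $i$ at most $t$. The pair is \emph{viable} if it has a witness, which is decidable in polynomial time by Fact~\ref{f:path}.

Consider the following game between Prover and Challenger.
\begin{itemize}
\item At a vertex $v\in Z$, Prover chooses a viable pair $(v,\bar m)$. She loses if there is none.
\item At a viable pair $(v,\bar m)$, she proposes an edge $vw$ such that $(w,\bar m)$ is viable. The first edge of a witness is such an edge.
\item Challenger may accept, and the game moves to $(w,\bar m)$. If $v\in V_i$, he may instead take another edge $vw'$, and the game moves to the vertex $w'\in Z$.
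\end{itemize}
Prover wins if the play formed by the edges taken gives player $i$ at most $t$.

Give the weight $q(r_i-t)$ to the moves that take an edge, and $0$ to the others. Turn the positions where Prover is stuck into loops of positive weight. There are at most three moves per edge taken, so Prover wins exactly when the limit inferior of the mean weight is at most $0$. This zero-sum mean-payoff game has polynomial size and integer weights in $O(q(W+1))$, so it can be solved within the required time~\cite{ZP}.

Let $\Phi(Z)\subseteq Z$ be the set of vertices from which Prover wins. We iterate $\Phi$ from $Z=V$ until $\Phi(Z)=Z$. The two claims below show that the result is $Z^*$.

\medskip\noindent\textbf{If $Z^*\subseteq Z$, then $Z^*\subseteq\Phi(Z)$.}
Let $v\in Z^*$, let $\bs_{-i}$ be a corresponding profile, and let $\sigma_i$ be the strategy that makes it $\lambda$-rational. By prefix-independence, every history compatible with $\bs_{-i}$ ends in $Z^*$. The outcome of $\bs$ after such a history therefore stays in $Z^\circ$. It is $\lambda$-consistent and gives player $i$ at most $t$, so it is a witness for some promise. Prover chooses that promise and proposes the edges of that outcome, and she does so again after each deviation. The resulting play is compatible with $\bs_{-i}$, so she wins.

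\medskip\noindent\textbf{If $\Phi(Z)=Z$, then $Z\subseteq Z^*$.}
From a vertex of $Z$, we define a profile $\bs$ by phases $s=1,2,\dots$, each starting in $Z$.

In phase $s$, the players first follow the proposals of a winning strategy of Prover, the moves of player $i$ being read as Challenger's answers. They do so for at least one edge, and until the average reward of player $i$ since the start of the whole play is at most $t+1/s$. Since the strategy is winning, this happens after finitely many steps, whatever player $i$ does. Prover then has a current viable pair, or chooses one, and the players follow a witness for it. If player $i$ leaves that witness, the new vertex is in $Z$, and phase $s+1$ begins.

If player $i$ does not deviate after a given history, the promise $\bar m$ no longer changes. The outcome then stays in $V^{\bar m}$ and ends with a witness, so it is $\lambda$-consistent. Hence $\bs_{-i}$ is $\lambda$-rational.

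A play compatible with $\bs_{-i}$ either ends with a witness or goes through infinitely many phases. In both cases, player $i$ gets at most $t$.
\end{proof}

\subsection{Algorithm and complexity}

\begin{thm}\label{thm:approx}
Fix $k$. There is an algorithm that takes a $k$-player game with rewards in $\{0,\dots,W\}$, thresholds, a rational $\eps\ge0$ and an integer $q\ge1$, and runs in time polynomial in the size of the input, in $W$ and in $q$. It answers \textsf{Yes} if some $\eps$-SPE meets the thresholds, and \textsf{No} if no $(\eps+1/q)$-SPE does.

In particular, the least $\eps$ for which an $\eps$-SPE exists can be approximated within $1/q$ in such time.
\end{thm}

\begin{proof}
\textbf{Algorithm.}
Start with the constant requirement $\lambda=-\eps$. Look for a player $i$ and a vertex $v\in V_i$ such that $\lambda(v)$ is finite and $v\notin Z^*$, where $Z^*$ is computed by Lemma~\ref{lm:step} for $t=\lambda(v)+\eps+1/q$. If there is one, increase $\lambda(v)$ by $1/q$ if $t\le W$, set it to $+\infty$ if $t>W$, and repeat. There are at most $|V|(qW+1)$ updates. At the end, answer \textsf{Yes} if and only if some $\lambda$-consistent play from the initial vertex meets the thresholds.

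\medskip\noindent\textbf{Correctness.}
At the end, we have $\nego(\lambda)\le\lambda+\eps+1/q$. By Fact~\ref{f:nego}, the answer \textsf{Yes} thus implies that an $(\eps+1/q)$-SPE meets the thresholds.

Conversely, let $\lambda'$ satisfy $\nego(\lambda')\le\lambda'+\eps$. We show that $\lambda\le\lambda'$ throughout. This holds initially, since $\nego(\lambda')\ge0$. When $v$ is updated, we have
\[\lambda'(v)+\eps\ge\nego(\lambda')(v)\ge\nego(\lambda)(v)\ge t,\]
hence $\lambda'(v)\ge\lambda(v)+1/q$. If $t>W$, then $\nego(\lambda')(v)=+\infty$, hence $\lambda'(v)=+\infty$. Every $\lambda'$-consistent play is thus $\lambda$-consistent. By Fact~\ref{f:nego}, the answer is \textsf{Yes} whenever an $\eps$-SPE meets the thresholds.

For the last claim, run the algorithm without thresholds for $\eps=0,1/q,\dots,W$, and return the first value that is accepted.
\end{proof}

\section{Discussion}

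The hardness of SPEs in mean-payoff games requires neither many players, nor large rewards, nor payoff constraints. With two players, a single step of negotiation is tractable (Lemma~\ref{lm:step}), and so is finding an approximate fixed point (Theorem~\ref{thm:approx}). What is hard is deciding whether the negotiation has an exact finite fixed point.

Our classification of the existence problem in $0/1$-games is complete. For the constrained problem, one case escapes our arguments, because the inequality $M+\theta<\beta-\eps$ in~\eqref{eq:levels} requires $\eps<1/2$.

\begin{oprob}
For a fixed $\eps\in[1/2,1)$, is the constrained existence problem of $\eps$-SPEs in two-player $0/1$-games decidable in polynomial time?
\end{oprob}

\end{document}
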